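\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lip}{\operatorname{Lip}}

\title{Absolute regularity of Poisson count processes without coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Poisson count processes whose intensity is a contractive function of the preceding intensity and count. Neumann (2011) proved that the stationary count process is absolutely regular at an explicit geometric rate, and that counts and intensities are jointly ergodic. We give a short proof of his theorem, with the same constant and without any coupling. The mixing bound comes from applying one elementary Lipschitz inequality for Poisson averages twice. The same inequality yields existence and uniqueness of the stationary distribution.
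\end{abstract}

\section{Introduction}\label{S1}

In a Poisson autoregression, each count $N_t$ is conditionally Poisson with an intensity $\lambda_t=f(\lambda_{t-1},N_{t-1})$; see Ferland, Latour and Oraichi \cite{FLO} and Fokianos, Rahbek and Tj{\o}stheim \cite{FRT}. Limit theory for such models calls for ergodicity or mixing. These properties are not immediate, because the counts are in general not Markovian and the intensities need not be mixing. For contractive $f$, Neumann \cite{Neu} proved that the counts are absolutely regular and deduced that the bivariate process is ergodic. He couples two copies of the process, controls their mean distance up to time $n$, and then sums over the possible times of the first disagreement from $n$ on.

The later proofs known to us also use couplings. Davis and Liu \cite{DL} treat exponential families by iterated random functions and a quantile coupling; in the notation below, their bound has the denominator $1-\kappa$ instead of Neumann's $1-\kappa_1$. Doukhan and Neumann \cite{DN} weaken the contractive condition, and Lu and Zhu \cite{LZ} obtain geometric mixing for softplus models beyond it. Doukhan, Leucht and Neumann \cite{DLN} extend the stepwise coupling to non-stationary processes, and remark that a purely analytic estimate of the mixing coefficients appears nearly impossible in their setting.

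We show that, for the model of \cite{Neu}, an analytic estimate takes only a few lines. We bound the Lipschitz constant of the probability of a future event, viewed as a function of the present intensity. Working with Lipschitz functions of the state is a classical method for chains with complete connections; see Doeblin and Fortet \cite{DF}, Norman \cite{Nor} and Iosifescu and Grigorescu \cite{IG}. Our contribution is the observation that, for Poisson counts, a single one-step inequality gives both the rate and the constant in Neumann's bound. No second copy of the process is constructed, and no disagreement time is analysed. The proof also does not rely on the convergence theorem that precedes the main result in \cite{Neu}.

Section~\ref{S2} introduces the model and its stationary distribution. The main theorem is stated in Section~\ref{S3}, and Section~\ref{S4} contains all proofs.

\section{The model and its stationary distribution}\label{S2}

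Let $\N_0=\N\cup\{0\}$, and let $\mathcal B_t$ be the $\sigma$-field generated by the pairs $(N_s,\lambda_s)$ with $s\le t$. When the time domain is $\N$, put $\mathcal B_0=\sigma(\lambda_1)$. The model is
\begin{equation}\label{model}
N_t\mid\mathcal B_{t-1}\sim\operatorname{Poisson}(\lambda_t),\qquad
\lambda_t=f(\lambda_{t-1},N_{t-1}),
\end{equation}
where $\operatorname{Poisson}(0)$ is the point mass at $0$. The function $f\colon[0,\infty)\times\N_0\to[0,\infty)$ satisfies
\begin{equation}\label{contr}
|f(x,k)-f(x',k')|\le\kappa_1|x-x'|+\kappa_2|k-k'|\qquad\forall x,x'\ge0,\ k,k'\in\N_0,
\end{equation}
with $\kappa_1,\kappa_2\ge0$ and $\kappa:=\kappa_1+\kappa_2<1$. We write $c=f(0,0)$. The following result is Theorem~2.1 of \cite{Neu}.

\begin{theorem}\label{T2}
Suppose that \eqref{model} and \eqref{contr} hold. Then
\begin{enumerate}
\item[(i)] The Markov chain $((N_t,\lambda_t))_{t\in\N}$ has exactly one stationary distribution $\pi$.
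\item[(ii)] Under $\pi$, the intensity has a finite mean.
\item[(iii)] If $c=0$, then $\pi$ is the point mass at $(0,0)$. If $c>0$, then $\pi$ is not a point mass.
\end{enumerate}
\end{theorem}

\begin{remark}
We reprove this theorem to show that the stationary process studied below exists; it plays no other role. The proof replaces the tightness and subsequence arguments of \cite{Neu} by L\'evy's continuity theorem. Contraction properties of the transition operator were used for the same purpose by Iosifescu \cite{Ios}, in the setting of iterated random functions.
\end{remark}

\section{Absolute regularity and ergodicity}\label{S3}

We now consider the two-sided stationary process. The coefficients of absolute regularity of the counts are
\[
\beta(n)=E\sup_A\bigl|P\bigl((N_n,N_{n+1},\ldots)\in A\mid N_0,N_{-1},\ldots\bigr)-P\bigl((N_n,N_{n+1},\ldots)\in A\bigr)\bigr|,
\]
where $n\ge1$, the conditional probability is a regular version, and $A$ ranges over the product $\sigma$-field of $\N_0^\infty$.

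The idea for bounding $\beta(n)$ is to move backwards in time. Suppose that the conditional probability of an event, given the path up to time $t$, is Lipschitz in $\lambda_{t+1}$ with constant $L$. One step earlier, the constant is at most $\kappa_1L+1$. If the event depends only on counts after time $t$, it is also at most $\kappa L$. The first map has the fixed point $1/(1-\kappa_1)$, and $n-1$ applications of the second contribute the factor $\kappa^{n-1}$. This leads to Theorem~3.1 of \cite{Neu}, which we state with a stronger moment assertion.

\begin{theorem}\label{T3}
Suppose that $((N_t,\lambda_t))_{t\in\Z}$ is stationary and satisfies \eqref{model} and \eqref{contr}. Then
\begin{enumerate}
\item[(i)] The counts are absolutely regular, and
\[
\beta(n)\le 2E\lambda_1\,\frac{\kappa^{n-1}}{1-\kappa_1}\qquad\forall n\ge1.
\]
\item[(ii)] There is a measurable $g\colon\N_0^\infty\to[0,\infty)$ with $\lambda_t=g(N_{t-1},N_{t-2},\ldots)$ almost surely, for every $t$.
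\item[(iii)] The bivariate process is ergodic.
\item[(iv)] $Ee^{s\lambda_1}<\infty$ for some $s>0$. In particular, $E\lambda_1^2<\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
The main simplification is in (i). Our arguments for (ii) and (iii) are essentially Neumann's. For (iv) we use the standard fact that a drift inequality bounds stationary moments, as in Douc, Doukhan and Moulines \cite{DDM}, and we include its proof. Finiteness of all polynomial moments, conjectured in Remark~2 of \cite{Neu}, is known from Doukhan, Fokianos and Tj{\o}stheim \cite{DFT}. We use an exponential moment because its drift inequality takes one line.
\end{remark}

\section{Proofs}\label{S4}

Let $p_x(k)=e^{-x}x^k/k!$, and let $\Lip(h)$ denote the Lipschitz constant of a function $h$ on $[0,\infty)$. We write $P_x$ for the law of the process \eqref{model} started at $\lambda_1=x$. By \eqref{model}, the conditional law of $((N_t,\lambda_t))_{t\ge1}$ given $\mathcal B_0$ is $P_{\lambda_1}$, and the intensities form a Markov chain with transition operator
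\[
Qh(x)=\sum_{k\ge0}p_x(k)\,h(f(x,k)).
\]
Our basic tool is the following inequality. It is an analytic counterpart of the Poisson coupling in Lemma~5.1 of \cite{Neu}.

\begin{lemma}\label{L1}
Let $h_0,h_1,\ldots\colon[0,\infty)\to\mathbb C$ be uniformly bounded, with $\Lip(h_k)\le a$ and $|h_{k+1}-h_k|\le b$ for all $k$. Then $x\mapsto\sum_kp_x(k)h_k(x)$ has Lipschitz constant at most $a+b$.
\end{lemma}

\begin{proof}
The function $H(x,z)=e^{-x}\sum_kh_k(z)x^k/k!$ is $a$-Lipschitz in $z$. Differentiating the power series gives
\[
\partial_xH(x,z)=\sum_kp_x(k)\bigl(h_{k+1}(z)-h_k(z)\bigr),
\]
so $H$ is $b$-Lipschitz in $x$. Hence $|H(x,x)-H(y,y)|\le(a+b)|x-y|$.
\end{proof}

For a bounded Lipschitz function $h$, take $h_k=h(f(\cdot,k))$. By \eqref{contr}, the lemma applies with $a=\kappa_1\Lip(h)$ and $b=\kappa_2\Lip(h)$. Therefore,
\begin{equation}\label{Q}
\Lip(Qh)\le\kappa\Lip(h).
\end{equation}

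\begin{lemma}\label{L2}
For a stationary process satisfying \eqref{model} and \eqref{contr}, $Ee^{s\lambda_1}<\infty$ for some $s>0$.
\end{lemma}

\begin{proof}
Choose $s>0$ so small that $\rho:=\kappa_1+(e^{s\kappa_2}-1)/s<1$, and put $V_t=e^{s\lambda_t}$. Since $\lambda_2\le c+\kappa_1\lambda_1+\kappa_2N_1$, the Poisson generating function and convexity give
\[
E(V_2\mid\lambda_1)\le e^{s(c+\rho\lambda_1)}\le K+\rho V_1,\qquad K:=(1-\rho)e^{sc/(1-\rho)}.
\]
Hence $E[V_1\wedge M]=E[V_2\wedge M]\le E[(K+\rho V_1)\wedge M]$ for every $M>0$. The variables $(V_1\wedge M)-((K+\rho V_1)\wedge M)$ thus have non-positive means. They are at least $-K$ and tend to $(1-\rho)V_1-K$ as $M\to\infty$. By Fatou's lemma, $(1-\rho)EV_1\le K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $h$ be bounded and Lipschitz. From the intensity $0$ the chain moves to $c$, so \eqref{Q} yields
\[
|Q^{n+1}h(0)-Q^nh(0)|=|Q^nh(c)-Q^nh(0)|\le\kappa^nc\Lip(h).
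\]
Taking $h(x)=e^{iux}$, we see that the characteristic functions of $\lambda_n$ under $P_0$ converge locally uniformly. By L\'evy's continuity theorem, the laws converge weakly to a probability measure $\mu$ on $[0,\infty)$. Using \eqref{Q} again, we get $Q^nh(x)\to\mu(h)$ for all $x$ and all bounded Lipschitz $h$. Replacing $h$ by $Qh$ gives $\mu(Qh)=\mu(h)$, so $\mu$ is invariant. If $\nu$ is also invariant, then $\nu(h)=\nu(Q^nh)\to\mu(h)$ by dominated convergence, so $\nu=\mu$. By \eqref{model}, the stationary laws of the bivariate chain are exactly the measures $p_x(k)\,\nu(dx)$ with $\nu$ invariant for $Q$. This proves (i).

Part (ii) follows from Lemma~\ref{L2}. For (iii), a Poisson law is degenerate only when its parameter is $0$. So the only point mass that can be stationary is the one at $(0,0)$, and it is stationary precisely when $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
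Part (iv) is Lemma~\ref{L2}. In particular, $E\lambda_1<\infty$.

To prove (ii), put $g_0=0$ and $g_d(k_1,k_2,\ldots)=f(g_{d-1}(k_2,k_3,\ldots),k_1)$. By \eqref{contr} and induction,
\[
|\lambda_t-g_d(N_{t-1},N_{t-2},\ldots)|\le\kappa_1^d\lambda_{t-d}.
\]
The right-hand side tends to zero almost surely, since its sum over $d$ has a finite mean. Take $g=\lim_dg_d$ where a finite limit exists, and $g=0$ elsewhere.

To prove (i), let $u_A(x)=P_x((N_1,N_2,\ldots)\in A)$ for measurable $A\subseteq\N_0^\infty$. We claim that
\begin{equation}\label{path}
\Lip(u_A)\le\frac1{1-\kappa_1}.
\end{equation}
Suppose first that $A$ depends only on the first $m$ coordinates, and use induction on $m$. If $m=0$, then $u_A$ is constant. If $m\ge1$, the sections $A_k=\{(k_1,k_2,\ldots):(k,k_1,k_2,\ldots)\in A\}$ depend only on the first $m-1$ coordinates, and conditioning on $N_1$ gives
\[
u_A(x)=\sum_kp_x(k)\,u_{A_k}(f(x,k)).
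\]
Lemma~\ref{L1} applies with $a=\kappa_1/(1-\kappa_1)$, by the induction hypothesis, and with $b=1$, since probabilities lie in $[0,1]$. As $a+b=1/(1-\kappa_1)$, the induction is complete. The sets satisfying \eqref{path} form a monotone class, so \eqref{path} holds for every measurable $A$.

By the Markov property, \eqref{Q} and \eqref{path}, the function
\[
v_A(x):=P_x\bigl((N_n,N_{n+1},\ldots)\in A\bigr)=Q^{n-1}u_A(x)
\]
is Lipschitz with constant $L:=\kappa^{n-1}/(1-\kappa_1)$. Consequently, for all $A$ and all $x\ge0$,
\[
|v_A(x)-Ev_A(\lambda_1)|\le L\,E|x-\lambda_1|\le L\,(x+E\lambda_1).
\]
By (ii), $\lambda_1$ is a function of $N_0,N_{-1},\ldots$. Hence $v_A(\lambda_1)$ is the conditional probability in the definition of $\beta(n)$, and
\[
\beta(n)=E\sup_A|v_A(\lambda_1)-Ev_A(\lambda_1)|\le2L\,E\lambda_1.
\]

For (iii), we use two textbook facts; see Bradley \cite{Bra}, Chapters~2 and~3. A stationary sequence with $\beta(n)\to0$ is ergodic. Moreover, if $(X_t)_{t\in\Z}$ is stationary and ergodic and $\phi$ is measurable, then $(\phi(X_t,X_{t-1},\ldots))_{t\in\Z}$ is ergodic. By (i), the first fact applies to the counts. By (ii), the second then applies to the bivariate process.
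\end{proof}

\end{document}
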